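\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\syz}{\Omega}
\newcommand{\K}{\mathsf{K}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\ca}{\mathsf{ca}}
\newcommand{\nf}{\mathsf{NF}}
\newcommand{\db}{\mathsf{D^b}}
\newcommand{\ds}{\mathsf{D_{sg}}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\ext}{\mathsf{ext}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\fl}{\mathsf{fl}}
\DeclareMathOperator{\depth}{\mathsf{depth}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
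\newtheorem{conv}[theorem]{Convention}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Augmented resolutions and generation of modules]
{Augmented resolutions, generation of modules and annihilation of cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative noetherian ring and $I$ an ideal with $n$ generators.
Bahlekeh, Hakimian, Salarian and Takahashi proved that a module $M$ with
$I\Ext^1_R(M,\syz M)=0$ is built by $n$ extensions from the first $n$ syzygies
of an $R/I$-module, and they described the modules with nonfree locus in $\V(I)$.
We give a short, self-contained proof of their theorem. Each element of $I$ is
null-homotopic on the augmented free resolution of $M$, so the tensor product of
that resolution with a Koszul complex is a direct sum of shifted copies of it.
This replaces the inductive construction of complexes on which the known proof rests.
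\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a commutative noetherian ring, and let $\md R$ be the category of
finitely generated $R$-modules. When an ideal $I$ annihilates
$\Ext^1_R(M,\syz M)$, much of the module $M$ can be recovered from modules over
$R/I$. This principle connects the cohomology annihilator $\ca(R)$ with
generation in $\md R$ and in its derived category.

For a single element $a$, the principle is expressed by an exact sequence
\[
0\to(0:_Ma)\to M\oplus\syz M\to\syz(M/aM)\to0;
\]
see Iyengar and Takahashi \cite[Remark 2.12]{IT}, who trace it to
\cite[Lemma 2.2]{HP} and \cite[Lemma 2.1]{T10}. Takahashi treated regular
sequences in \cite[Proposition 2.2]{T10} and arbitrary sequences in
\cite[Theorem 3.1 and Corollary 3.2]{T14}, where $M$ is reconstructed from its
Koszul homology. Using that reconstruction, Bahlekeh, Hakimian, Salarian and
Takahashi obtained the structure theorem \cite[Theorem 3.1]{BHST}, the main
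result of their paper.

The difficulty in this line of argument lies in \cite[Theorem 3.1]{T14}. There
the Koszul complex of $M$ is modified one element at a time. At each stage one
forms a pullback, computes an Ext module between sums of syzygies to see that
the pullback splits, and passes to a new quasi-isomorphic complex.

The purpose of this paper is to prove the structure theorem without that
construction; see Theorem \ref{main}. The idea is to keep $M$ in its free
resolution $F$, that is, to work with the exact complex
\[
A=(\cdots\to F_1\to F_0\to M\to0).
\]
The hypothesis makes each generator of $I=(x_1,\dots,x_n)$ null-homotopic on $A$.
Hence $\K(\xx)\otimes A$ is a direct sum of shifts of $A$. As it agrees with
$\K(\xx)\otimes F$ from degree $n$ on, $M$ is a direct summand of a cokernel in
the free complex $\K(\xx)\otimes F$, whose homology is killed by $I$. Only
textbook homological algebra is needed.

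We also prove the two principal applications in \cite{BHST}. Theorem \ref{five}
characterizes the local rings with $\m$-primary cohomology annihilator, and
Theorem \ref{punct} concerns modules locally free on the punctured spectrum.
The theorems are not new; the contribution is the simpler proof. Remark
\ref{credit} specifies which steps come from earlier work.

\section{Basic definitions}

Here we fix notation and recall the standard facts to be used.

\begin{conv}
The ring $R$ is commutative and noetherian, modules are finitely generated, and
$\otimes$ and $\Ext$ are taken over $R$. Complexes are indexed homologically,
with $X[1]_i=X_{i-1}$. For a complex $X$ we put
\[
\C_i(X)=\operatorname{Coker}(\partial\colon X_{i+1}\to X_i).
\]
The Koszul complex on $\xx=x_1,\dots,x_n$ is
$\K(\xx)=\K(x_1)\otimes\cdots\otimes\K(x_n)$. If $F$ is a free resolution of
$M$, the homology of $\K(\xx)\otimes F$ is the Koszul homology $H_*(\xx,M)$,
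which is killed by $\xx$.
\end{conv}

\begin{dfn}
Let $\X$ be a class of modules.\\
(1) We write $\add\X$ for the direct summands of finite direct sums of modules
in $\X$, and $\ext\X$ for the closure of $\X$ under extensions and direct
summands. The class $|\X|_r$ consists of the direct summands of modules having a
filtration with $r$ factors, all in $\add\X$. A direct sum of classes consists
of the direct sums of one module from each.\\
(2) An \emph{$i$-th syzygy} $\syz^iM$ of $M$ is a module $\C_i(F)$, where $F$
is a free resolution of $M$. The class of all $i$-th syzygies of modules in $\X$
is $\syz^i\X$. For $i\ge1$, adding a free module to an $i$-th syzygy gives
another one. As in \cite{BHST}, such free summands are allowed: inside
$|\cdot|_r$ or $\ext$, the symbol $\syz^iL$ stands for all $i$-th syzygies of
$L$, or equivalently for one that has $R$ as a summand if $i\ge1$.\\
(3) The \emph{nonfree locus} $\nf(M)$ is the set of primes $\p$ at which $M_\p$
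is not free, and $\nf^{-1}(W)$ is the class of modules $M$ with
$\nf(M)\subseteq W$.
\end{dfn}

\begin{rem}\label{horse}
Modules $X,Y$ are \emph{stably isomorphic} if $X\oplus Q\cong Y\oplus P$ with
$P,Q$ free. By Schanuel's lemma, $i$-th syzygies of stably isomorphic modules
are stably isomorphic. Together with the horseshoe lemma this gives the
following. If $N$ is stably isomorphic to a module filtered with factors
$L_0,\dots,L_r$, then every $\syz^iN$ is stably isomorphic to a module filtered
with factors $\syz^iL_0,\dots,\syz^iL_r$, computed from any prescribed free
resolutions.
\end{rem}

\begin{rem}\label{lift}
Let $\sigma$ be the class of $0\to\syz M\to F_0\to M\to0$, and let $a\in R$.
The class $a\sigma$ is the pullback of $\sigma$ along $a\colon M\to M$. So
$a\sigma=0$ exactly when this map lifts to $F_0$, and then $a$ kills
$\Ext^{>0}(M,-)$. If $\nf(M)\subseteq\V(I)$, then the finitely generated module
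$\Ext^1(M,\syz M)$ is supported in $\V(I)$, so a power of $I$ kills it.
\end{rem}

The next definition is needed only for Theorem \ref{five}.

\begin{dfn}
(1) The ideal $\ca^n(R)$ is the annihilator of all $\Ext^i(M,N)$ with $i\ge n$,
and $\ca(R)=\bigcup_n\ca^n(R)$; see \cite{IT}. Over a local ring $(R,\m)$ we call
$\ca(R)$ \emph{$\m$-primary} if it contains a power of $\m$, so that regular
rings are included.\\
(2) For a module $G$, let $[G]_1$ be the closure of $\{R,G\}$ under finite sums,
summands and syzygies. Let $[G]_r$ be the same closure of the modules $E$ in
exact sequences $0\to X\to E\to Y\to0$ with $X\in[G]_{r-1}$ and $Y\in[G]_1$.
A class has \emph{finite radius} if it lies in some $[G]_r$; see \cite{DT}.\\
(3) For an object $G$ of a triangulated category, $\langle G\rangle_r$ is
defined in the same way, starting from $\{G\}$ and using shifts and exact
triangles in place of syzygies and exact sequences. The category has
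\emph{finite dimension} if it equals some $\langle G\rangle_r$; see \cite{R}.
We write $\db(R)$ for the bounded derived category of $\md R$, and $\ds(R)$ for
its Verdier quotient by the perfect complexes.
\end{dfn}

\section{Generation of modules and annihilation of cohomology}

In this section we prove the structure theorem and apply it to the cohomology
annihilator. The statement is that of \cite[Theorem 3.1]{BHST}.

\begin{theorem}\label{main}
Let $\xx=x_1,\dots,x_n$ generate an ideal $I$ of $R$, and put
$I^{[e]}=(x_1^e,\dots,x_n^e)$.
\begin{enumerate}[\rm(1)]
\item
If $I\Ext^1(M,\syz M)=0$, then $M\in|\bigoplus_{i=0}^n\syz^iL|_{n+1}$ for some
$R/I$-module $L$.
\item
If $I\ne R$, then
\begin{align*}
\nf^{-1}(\V(I))
&=\ext\{\syz^i(R/\p)\mid0\le i\le n,\ \p\in\V(I)\}\\
&=\textstyle\bigl|\bigoplus_{i=0}^n\ext\syz^i\{R/\p\}_{\p\in\V(I)}\bigr|_{n+1}\\
&=\textstyle\bigl|\bigcup_{e>0,\,0\le i\le n}\syz^i(\md R/I^{[e]})\bigr|_{n+1}\\
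&=\textstyle\bigcup_{e>0}\bigcup_{X\in\bigoplus_{i=0}^n\syz^i(\md R/I^{[e]})}|X|_{n+1}.
\end{align*}
\end{enumerate}
All syzygies are taken over $R$.
\end{theorem}

The condition $I\ne R$ is implicit in \cite{BHST}, since otherwise the families
indexed by $\V(I)$ are empty. If one adjoins $R$ to these families, the statement
and the proof below also cover $I=R$.

The key step is the following splitting.

\begin{prop}\label{split}
Let $F$ be a free resolution of $M$, and put $\syz^jM=\C_j(F)$. If
$\xx=x_1,\dots,x_n$ kills $\Ext^1(M,\syz M)$, then
\[
\C_n(\K(\xx)\otimes F)\cong\bigoplus_{j=0}^n(\syz^{n-j}M)^{\oplus\binom nj}.
\]
In particular, $M$ is a direct summand of $\C_n(\K(\xx)\otimes F)$.
\end{prop}

\begin{proof}
Let $A=(\cdots\to F_1\to F_0\to M\to0)$, with $M$ in degree $-1$, and let $a$ be
one of the $x_i$. Remark \ref{lift} gives $h_{-1}\colon M\to F_0$ with
$\partial h_{-1}=a$. This extends to a homotopy $h$ on $A$ with
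$\partial h+h\partial=a$. Indeed, once $h_{i-1}$ is constructed, the map
$a-h_{i-1}\partial$ sends the free module $F_i$ into the cycles of the exact
complex $A$, so it equals $\partial h_i$ for some $h_i$.

The complex $\K(a)\otimes A$ has terms $A_i\oplus A_{i-1}$ and differential
$(u,v)\mapsto(\partial u+av,-\partial v)$. Thus $(u,v)\mapsto(u+hv,v)$ is an
isomorphism of complexes $\K(a)\otimes A\cong A\oplus A[1]$. Applying this to
$x_n,\dots,x_1$ in turn gives
\begin{equation}\label{key}
\K(\xx)\otimes A\cong\bigoplus_{j=0}^nA[j]^{\oplus\binom nj}.
\end{equation}

The surjection $\K(\xx)\otimes A\to\K(\xx)\otimes F$ has kernel
$\K(\xx)\otimes M[-1]$, which vanishes in degrees $\ge n$. So the two complexes
have the same $\C_n$. Now apply $\C_n$ to \eqref{key}, noting that
$\C_n(A[j])=\syz^{n-j}M$ for $0\le j\le n$.
\end{proof}

The cokernels in any free complex are built from its homology.

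\begin{lem}\label{filt}
Let $T=(\cdots\to T_1\to T_0\to0)$ be a complex of free modules, and fix a free
resolution of each $H_i=H_i(T)$. For every $n\ge0$, the module $\C_n(T)$ is
stably isomorphic to a module $E$ filtered with factors
$H_n,\syz H_{n-1},\dots,\syz^nH_0$, from bottom to top.
\end{lem}

\begin{proof}
We have $\C_0(T)=H_0$. For $n\ge1$, the module $B=\partial(T_n)$ is a first
syzygy of $\C_{n-1}(T)$. By induction and Remark \ref{horse},
$B\oplus Q\cong W\oplus P$, where $P,Q$ are free and $W$ is filtered with factors
$\syz H_{n-1},\dots,\syz^nH_0$. Adding $Q$ to the exact sequence
$0\to H_n\to\C_n(T)\to B\to0$ gives
\[
0\to H_n\to\C_n(T)\oplus Q\to W\oplus P\to0.
\]
The preimage $E$ of $W$ has the required filtration. The quotient by $E$ is the
free module $P$, so $\C_n(T)\oplus Q\cong E\oplus P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) If $n=0$, take $L=M$. Let $n\ge1$, and put $H_i=H_i(\xx,M)$. Apply
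Proposition \ref{split}, and then Lemma \ref{filt} to $T=\K(\xx)\otimes F$. We
find that $M$ is a summand of $E\oplus P$ with $P$ free, and $E\oplus P$ is
filtered with the $n+1$ factors
\begin{equation}\label{factors}
H_n,\quad\syz H_{n-1},\quad\dots,\quad\syz^{n-1}H_1,\quad\syz^nH_0\oplus P.
\end{equation}
The last factor is again an $n$-th syzygy of $H_0$. Hence the $R/I$-module
$L=H_0\oplus\cdots\oplus H_n$ has the required property.

(2) Call the four classes on the right $\X_1,\dots,\X_4$, in order. We show that
\[
\nf^{-1}(\V(I))\subseteq\X_4\subseteq\X_3\subseteq\X_2\subseteq\X_1
\subseteq\nf^{-1}(\V(I)).
\]
If $\nf(M)\subseteq\V(I)$, then some $I^{[e]}$ kills $\Ext^1(M,\syz M)$ by Remark
\ref{lift}, and (1) gives $M\in\X_4$. The inclusions $\X_4\subseteq\X_3$ and
$\X_2\subseteq\X_1$ hold by definition.

An $R/I^{[e]}$-module $N$ has a filtration with factors $R/\p$, where
$\p\in\V(I)$. The class $\ext\syz^i\{R/\p\}_{\p\in\V(I)}$ contains $R$ when
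$i\ge1$, so by Remark \ref{horse} it contains every $\syz^iN$. Thus
$\X_3\subseteq\X_2$.

Finally, if $\p\in\V(I)$ and $\q\notin\V(I)$, then $(R/\p)_\q=0$, so every
$\syz^i(R/\p)$ is free at $\q$. Freeness at $\q$ passes to extensions and
summands, which gives the last inclusion.
\end{proof}

\begin{rem}\label{credit}
(1) The decomposition in Proposition \ref{split} is, in another form,
\cite[Theorem 3.1]{T14}: the complex found there has the same terms as the
truncation $0\to\C_n(T)\to T_{n-1}\to\cdots\to T_0\to0$ of
$T=\K(\xx)\otimes F$. The splitting of the cone of a null-homotopic map is
classical, and its analogue in the singularity category gives
\cite[Corollary 3.2(5)]{T14}, as noted in that paper. What we have not found in
the literature is the use of the augmented complex $A$, which makes \eqref{key}
an isomorphism of complexes and so yields the statement about modules at once.
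The homotopies for different $x_i$ need not be compatible, and the only extension
class that enters is $\sigma$.

(2) The exact sequences in Lemma \ref{filt} are those of
\cite[Corollary 3.2(2)]{T14}, and the chain of inclusions proving
Theorem \ref{main}(2) follows \cite{BHST}.

(3) If $R$ is local and $I\ne R$, Theorem \ref{main}(1) also holds with minimal
syzygies. Use minimal resolutions in Lemma \ref{filt} and add $R/I$ to $L$. For
$n\ge1$ the free module $P$ then lies in $|L\oplus\syz L|_2$, by the exact
sequence $0\to I\to R\to R/I\to0$.
\end{rem}

We next deduce \cite[Theorem 3.2]{BHST}. Beyond Theorem \ref{main}, the arguments
are the usual ones from \cite{BHST,IT}, and we include them for completeness.

\begin{theorem}\label{five}
For a local ring $(R,\m,k)$ of dimension $d$, consider these conditions.
\begin{enumerate}[\rm(1)]
\item The ideal $\ca(R)$ is $\m$-primary.
\item There are $n\ge0$ and $r\ge1$ with
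$\syz^n(\md R)\subseteq|\bigoplus_{i=0}^d\syz^ik|_r$.
\item The ring $R$ is an isolated singularity and some $\syz^n(\md R)$ has
finite radius.
\item The ring $R$ is an isolated singularity and $\dim\db(R)<\infty$.
\item The ring $R$ is an isolated singularity and $\dim\ds(R)<\infty$.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Leftrightarrow(3)\Rightarrow(4)\Rightarrow(5)$, and
all five are equivalent when $R$ is Gorenstein.
\end{theorem}

\begin{proof}
Put $G=\bigoplus_{i=0}^d\syz^ik$.

$(1)\Rightarrow(2)$: Choose $n$, a system of parameters $\xx$ in $\ca^{n+1}(R)$,
and $l\ge1$ with $\m^l\subseteq(\xx)$. By Theorem \ref{main}(1), each
$M\in\syz^n(\md R)$ lies in $|\bigoplus_{i=0}^d\syz^iL|_{d+1}$ for some $L$ with
$\m^lL=0$. The $\m$-adic filtration of $L$ and Remark \ref{horse} give
$\syz^iL\in|G|_l$ for $0\le i\le d$. Adding complementary summands to the factors
and refining the filtration, we get $M\in|G|_{l(d+1)}$.

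$(2)\Rightarrow(3)$: We have $|G|_r\subseteq[G]_r$. For $\p\ne\m$, the module
$G_\p$ is free, and hence so is $(\syz^n(R/\p))_\p$. The residue field of $R_\p$
thus has finite projective dimension, so $R_\p$ is regular.

$(3)\Rightarrow(1)$: Let $\syz^n(\md R)\subseteq[Y]_r$. As
$\nf(\syz^dY)\subseteq\{\m\}$, Remark \ref{lift} gives a power $J$ of $\m$ that
kills $\Ext^{>d}(Y,-)$. For each $j$, the class of modules $X$ with
$J^j\Ext^{>d}(X,-)=0$ contains $R$ and is closed under sums, summands and
syzygies. By the long exact sequence of Ext and induction on $j$, it contains
$[Y]_j$. Hence $J^r\subseteq\ca^{n+d+1}(R)$.

$(2)\Rightarrow(4)$: In $\db(R)$, a module $N$ is obtained from $\syz^nN$ by $n$
cones with free modules, so $N\in\langle G\oplus R\rangle_{r+n}$. A bounded
complex $X$ is an extension of $X/Z$ by its subcomplex $Z$ of cycles, and both
have zero differential. Thus $\db(R)=\langle G\oplus R\rangle_{2(r+n)}$.

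$(4)\Rightarrow(5)$: The quotient functor is exact and surjective on objects.

$(5)\Rightarrow(1)$ for $R$ Gorenstein: By Buchweitz \cite[Theorem 4.4.1]{B},
$\ds(R)$ is triangle equivalent to the stable category of maximal
Cohen--Macaulay modules. So the latter equals $\langle Y\rangle_r$ for some $Y$
and $r$. As $\nf(Y)\subseteq\{\m\}$, Remark \ref{lift} gives a power $J$ of $\m$
that kills the identity of $Y$ in the stable category. By the long exact
sequence of Hom and induction on $j$, the ideal $J^j$ kills all stable morphisms
out of objects of $\langle Y\rangle_j$. Hence, for $a\in J^r$ and any module $N$,
multiplication by $a$ on $\syz^dN$ factors through a free module. It follows
that $J^r\subseteq\ca^{d+1}(R)$.
\end{proof}

\section{Modules locally free on the punctured spectrum}

The factors \eqref{factors} also detect depth. This gives
\cite[Theorem 4.1]{BHST} without the passage to a quotient ring used there.
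The Cohen--Macaulay case of its last assertion is \cite[Theorem 2.4]{T10}.
We write $\fl R$ for the class of modules of finite length.

\begin{theorem}\label{punct}
Let $(R,\m,k)$ be local of dimension $d$, and let $M$ be a nonzero module of
depth $t$ with $\nf(M)\subseteq\{\m\}$. Then
\[
M\in\Bigl|\bigcup_{i=t}^d\syz^i\fl R\Bigr|_{d-t+1}
\subseteq\ext\Bigl(\bigoplus_{i=t}^d\syz^ik\Bigr).
\]
\end{theorem}

\begin{proof}
The inclusion follows from Remark \ref{horse} applied to composition series.
For the first assertion we may assume $d\ge1$. By Remark \ref{lift}, some system
of parameters $\xx$ kills $\Ext^1(M,\syz M)$. The modules $H_j=H_j(\xx,M)$ have
finite length, and they vanish for $j>d-t$ by the depth sensitivity of the Koszul
complex \cite[Theorem 1.6.17]{BH}. In Lemma \ref{filt}, resolve these zero
modules by the zero complex. The first $t$ factors in \eqref{factors} are then
zero, and the other $d-t+1$ lie in $\syz^t\fl R,\dots,\syz^d\fl R$.
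\end{proof}

\end{document}
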